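\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Quaternionic power series by a change of center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili and Stoppato proved that a quaternionic function is slice regular exactly when it is $\sigma$-analytic. More precisely, its expansion in the regular powers $(q-p)^{*n}$ holds in every $\sigma$-ball centered at $p$ that is contained in its domain. We give a direct proof. The number $\sigma(q,p)$ is the least value of $|q-c|+|c-p|$ among the points $c$ that commute with both $p$ and $q$. We apply the complex Taylor formula from $p$ to a minimizing $c$, apply it again from $c$ to $q$, and collect terms by a binomial formula. No representation formula, identity principle or preliminary study of convergence is needed.
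\end{abstract}

\section{Introduction}

Let $\hh$ be the algebra of quaternions and $\s=\{I\in\hh: I^2=-1\}$. The complex lines $L_I=\rr+I\rr$, $I\in\s$, cover $\hh$, and two distinct ones meet along $\rr$. Two quaternions commute precisely when they lie on a common complex line. For $p\in L_I$ we write $B_I(p,R)=\{z\in L_I:|z-p|<R\}$.

Polynomials with quaternionic coefficients on the right are multiplied by the rule $(q^ma)*(q^kb)=q^{m+k}ab$, and $(q-p)^{*n}$ is the $n$-th power of $q-p$ for this product. To study the series $\sum_{n\in\nn}(q-p)^{*n}a_n$, Gentili and Stoppato \cite{GS} introduced the distance
\[
\sigma(q,p)=
\begin{cases}
|q-p| & \text{if } pq=qp,\\
\sqrt{(\re q-\re p)^2+(|\im q|+|\im p|)^2} & \text{if } pq\ne qp,
\end{cases}
\]
and its balls $\Sigma(p,R)=\{q\in\hh:\sigma(q,p)<R\}$, where $0<R\le+\infty$. A set is \emph{$\sigma$-open} if it contains a $\sigma$-ball centered at each of its points. As in \cite{DRS}, a set is \emph{slice-open} if it meets each $L_I$ in an open subset of $L_I$. Euclidean open sets are $\sigma$-open, because $|q-p|\le\sigma(q,p)$. Moreover, $\sigma$-open sets are slice-open, because $\Sigma(p,R)\cap L_I=B_I(p,R)$ for $p\in L_I$.

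We are concerned with two classes of functions. The first is due to Gentili and Struppa \cite{GSt}, the second comes from \cite{GS}.

\begin{definition}
A function $f:\Omega\to\hh$ on a slice-open set is \emph{(slice) regular} if, for each $I\in\s$, its restriction $f_I$ to $\Omega\cap L_I$ is holomorphic, that is, of class $C^1$ with $(\partial_x+I\partial_y)f_I(x+Iy)=0$.
\end{definition}

\begin{definition}
A function $f:\Omega\to\hh$ on a $\sigma$-open set is \emph{$\sigma$-analytic} if every $p\in\Omega$ is the center of a $\sigma$-ball in $\Omega$ on which $f$ is the sum of a series $\sum_{n\in\nn}(q-p)^{*n}a_n$.
\end{definition}

For regular $f$, let $f^{(n)}(q)$ be the $n$-th derivative at $t=0$ of the function $t\mapsto f(q+t)$ of a real variable. This is the usual $n$-th slice derivative, since $\frac12(\partial_x-I\partial_y)$ acts as $\partial_x$ on holomorphic functions. The main result of \cite{GS}, stated there for Euclidean domains, consists of the next two theorems.

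\begin{theorem}\label{expansion}
Let $f$ be regular on a slice-open set $\Omega$, and let $\Sigma(p,R)\subseteq\Omega$. Then, with absolute convergence,
\begin{equation}\label{series}
f(q)=\sum_{n\in\nn}(q-p)^{*n}\,\frac{f^{(n)}(p)}{n!}\qquad\text{for all } q\in\Sigma(p,R).
\end{equation}
\end{theorem}

\begin{theorem}\label{equivalence}
On any $\sigma$-open set, and in particular on any domain of $\hh$, the regular functions are exactly the $\sigma$-analytic ones.
\end{theorem}

The proof in \cite{GS} begins with a representation formula, which expresses $(q-p)^{*n}$ through two of its values on the complex line of $p$. This gives an estimate, and hence the convergence of the series in \eqref{series}. The Euclidean interior of $\Sigma(p,R)$ is then determined, the sum is shown to be regular there, and the identity principle for slice domains \cite{CGSS} identifies it with $f$. See also \cite[Chapter 2]{GSS}. The same scheme is used in \cite[Section 8]{DRSY} for several octonionic variables. Other extensions concern alternative $*$-algebras \cite{GP}, sedenions \cite{DJRS} and functions with values in Banach modules \cite{WQL}.

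Our proof dispenses with all of these steps. It starts from $f(q)$ and turns it into the series by the classical device of changing the center of a Taylor expansion. The point is to let the intermediate center $c$ depend on $q$. If $c$ commutes with $p$ and $q$, the resulting terms add up to regular powers (Section \ref{secbinomial}). The best such $c$ satisfies $|q-c|+|c-p|=\sigma(q,p)$ (Section \ref{secsigma}), so the rearrangement is legitimate in the whole $\sigma$-ball. Section \ref{secanalytic} draws the conclusion.

We have not met this argument in the literature, but its ingredients have precedents. For a real center $p$, the expansion is obtained in \cite{GSt} from the fact that all complex lines share the derivatives along $\rr$. A binomial rearrangement appears in \cite[Section 5]{GS}, where it moves the center from $0$ to $p$ for a function already given by one power series on a Euclidean ball containing $p$. The minimizing point is that of Heron's reflection problem, and Ghiloni and Perotti \cite[Section 2]{GP} use it to compare $\sigma$ with the Euclidean distance.

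For completeness, Section \ref{secconvergence} also recovers the description in \cite{GS} of the sets of convergence. It plays no part in the proofs of Theorems \ref{expansion} and \ref{equivalence}.

\section{A binomial formula for the regular powers}\label{secbinomial}

The regular powers of $q-p$ can be written with ordinary products by passing through a third point.

\begin{lemma}\label{binomial}
If $c\in\hh$ commutes with $p$ and with $q$, then for all $n\in\nn$
\begin{equation}\label{eqbinomial}
(q-p)^{*n}=\sum_{m+k=n}\frac{n!}{m!\,k!}\,(q-c)^m(c-p)^k.
\end{equation}
In particular, taking $c=p$, we have $(q-p)^{*n}=(q-p)^n$ whenever $pq=qp$.
\end{lemma}

\begin{proof}
Both sides equal $1$ for $n=0$. By the definition of $*$, the value $(q-p)^{*(n+1)}$ is obtained from $(q-p)^{*n}$ by the real linear map $h\mapsto qh-hp$. The product $h=(q-c)^m(c-p)^k$ commutes with $c$, so
\[
qh-hp=(q-c)h+h(c-p)=(q-c)^{m+1}(c-p)^k+(q-c)^m(c-p)^{k+1}.
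\]
Pascal's rule completes the induction.
\end{proof}

\section{The map $\sigma$ is a shortest length}\label{secsigma}

We now look for the best point $c$ to use in \eqref{eqbinomial}.

\begin{lemma}\label{shortest}
For all $p,q\in\hh$,
\[
\sigma(q,p)=\min\bigl\{|q-c|+|c-p| \;:\; c \text{ commutes with } p \text{ and with } q\bigr\}.
\]
\end{lemma}

\begin{proof}
If $p$ and $q$ commute, the minimum is $|q-p|$, attained at $c=p$. Otherwise they lie on different complex lines, and the admissible points $c$ are the real ones. Consider the complex numbers $\zeta=\re q+i|\im q|$ and $\eta=\re p-i|\im p|$. For real $c$,
\[
|q-c|+|c-p|=|\zeta-c|+|c-\eta|\ge|\zeta-\eta|=\sigma(q,p),
\]
with equality where the segment from $\eta$ to $\zeta$ crosses the real axis.
\end{proof}

Hence any point of a $\sigma$-ball can be reached from the center through two plane discs.

\begin{corollary}\label{discs}
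Let $q\in\Sigma(p,R)$ and let $c$ attain the minimum in Lemma \ref{shortest}. Choose $I,J\in\s$ with $p,c\in L_I$ and $c,q\in L_J$. Then
\[
c\in B_I(p,R)\subseteq\Sigma(p,R),\qquad q\in B_J(c,R-|c-p|)\subseteq\Sigma(p,R).
\]
\end{corollary}

\begin{proof}
The two memberships follow from $|q-c|+|c-p|<R$. The first inclusion holds by the definition of $\sigma$. For the second, $c$ commutes with $p$ and with every $z\in L_J$, so $\sigma(z,p)\le|z-c|+|c-p|$ by Lemma \ref{shortest}.
\end{proof}

\section{Analyticity of regular functions}\label{secanalytic}

The only analytic tool we need is Taylor's theorem in a complex disc. Left multiplication by $L_I\simeq\cc$ makes $\hh$ a complex vector space of dimension two, and $f_I$ is holomorphic exactly when its two coordinates are. Their complex derivatives are their derivatives in the real direction. Thus, if $f$ is regular on $\Omega$ and $B_I(a,r)\subseteq\Omega$, then
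\begin{equation}\label{taylor}
f^{(m)}(z)=\sum_{k\in\nn}(z-a)^k\,\frac{f^{(m+k)}(a)}{k!}\qquad\text{for } z\in B_I(a,r),\ m\in\nn,
\end{equation}
with absolute convergence. Note that the definition of $f^{(m)}$ involves no choice of a complex line, even at real points.

\begin{proof}[Proof of Theorem \ref{expansion}]
Fix $q\in\Sigma(p,R)$ and take $c,I,J$ as in Corollary \ref{discs}. Apply \eqref{taylor} to $f$ in $B_J(c,R-|c-p|)$, and then to each $f^{(m)}$ in $B_I(p,R)$:
\[
f(q)=\sum_{m\in\nn}(q-c)^m\,\frac{f^{(m)}(c)}{m!}
=\sum_{m\in\nn}\sum_{k\in\nn}\frac{(q-c)^m(c-p)^k}{m!\,k!}\,f^{(m+k)}(p).
\]
The moduli of the terms of the double series add up to
\[
\sum_{n\in\nn}\bigl(|q-c|+|c-p|\bigr)^n\,\frac{|f^{(n)}(p)|}{n!}
=\sum_{n\in\nn}\sigma(q,p)^n\,\frac{|f^{(n)}(p)|}{n!}.
\]
This is finite, because $\sigma(q,p)<R$ and the Taylor series of $f_I$ converges absolutely in $B_I(p,R)$. We may therefore group the terms with $m+k=n$. By Lemma \ref{binomial}, their sum is $(q-p)^{*n}f^{(n)}(p)/n!$.
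\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Regular functions are $\sigma$-analytic by Theorem \ref{expansion}. Conversely, let $f$ be $\sigma$-analytic on $\Omega$, let $I\in\s$ and let $p\in\Omega\cap L_I$. By the last assertion of Lemma \ref{binomial}, the expansion of $f$ at $p$ restricts to an ordinary power series $f_I(z)=\sum_{n\in\nn}(z-p)^na_n$ on a disc $B_I(p,R)$. Hence $f_I$ is holomorphic near $p$.
\end{proof}

The result of \cite{GS} on Euclidean neighborhoods follows as well. A function is called \emph{quaternionic analytic} at $p$ if it is the sum of a series $\sum_{n\in\nn}(q-p)^{*n}a_n$ in a Euclidean neighborhood of $p$. Let $\partial_\sigma\Omega$ be the set of points $s$ such that every $\sigma$-ball centered at $s$ meets both $\Omega$ and its complement.

\begin{corollary}
A regular function on a domain $\Omega\subseteq\hh$ is quaternionic analytic at every point of
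\[
\mathcal A(\Omega)=\{p\in\Omega: 2|\im p|<\sigma(p,\partial_\sigma\Omega)\}.
\]
This set contains a Euclidean neighborhood of $\Omega\cap\rr$.
\end{corollary}

\begin{proof}
Let $p\in\mathcal A(\Omega)$ and $R=\sigma(p,\partial_\sigma\Omega)$. By Corollary \ref{discs}, any $q\in\Sigma(p,R)$ is joined to $p$ by two segments $[p,c]$, $[c,q]$ contained in $\Sigma(p,R)$. They avoid $\partial_\sigma\Omega$, and along each of them $\sigma$ is the Euclidean distance. By connectedness they stay in $\Omega$. Thus $\Sigma(p,R)\subseteq\Omega$, and Theorem \ref{expansion} applies. Lemma \ref{shortest} with $c=\re p$ gives $\sigma(q,p)\le|q-p|+2|\im p|$ for all $q$. So $\Sigma(p,R)$ contains the Euclidean ball of center $p$ and radius $R-2|\im p|>0$.

Finally, suppose that $\Omega$ contains the Euclidean ball of center $x\in\rr$ and radius $\varepsilon$. This ball is disjoint from $\partial_\sigma\Omega$. For $|p-x|<\varepsilon/3$ we get $\sigma(p,\partial_\sigma\Omega)\ge\varepsilon-|p-x|>2|\im p|$.
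\end{proof}

\section{Sets of convergence of regular power series}\label{secconvergence}

We close with the counterpart of Abel's theorem found in \cite[Section 4]{GS}.

\begin{theorem}\label{convergence}
Let $p\in\hh$, let $\{a_n\}_{n\in\nn}\subset\hh$ and let $1/R=\limsup_{n\to\infty}|a_n|^{1/n}$. The series $\sum_{n\in\nn}(q-p)^{*n}a_n$ converges absolutely and uniformly on $\Sigma(p,r)$ for each $r<R$, and its sum is regular on $\Sigma(p,R)$. It diverges at every $q$ with $\sigma(q,p)>R$.
\end{theorem}

We shall deduce it from two bounds. They can also be read off the convex combination identity of Ren and Wang \cite{RW}; here is a direct proof.

\begin{lemma}\label{bounds}
For all $p,q\in\hh$ there is $\kappa>0$ such that
\[
\kappa\,\sigma(q,p)^n\le|(q-p)^{*n}|\le\sigma(q,p)^n\qquad\text{for all } n\in\nn.
\]
If $p$ and $q$ commute, one can take $\kappa=1$. Otherwise, writing $p=x_0-Iy_0$ and $q=x_1+Jy_1$ with $y_0,y_1>0$ and $I,J\in\s$, one can take $\kappa=|I+J|/2$.
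\end{lemma}

\begin{proof}
The upper bound is the triangle inequality in \eqref{eqbinomial}, with a minimizing $c$. The commuting case is clear, so let $J\neq\pm I$. Put $z=x_1+Iy_1$ and $v=1-IJ$. Then $|z-p|=\sigma(q,p)$, and $vq=zv$ because $vJ=I+J=Iv$. Since $\re(ab)=\re(ba)$, for every $w\in L_I$ we have
\[
\re(vq^mw)=\re(z^mvw)=\re(vwz^m)=\re(vz^mw).
\]
By \eqref{eqbinomial} with $c=0$, it follows that $\re\bigl(v\,(q-p)^{*n}w\bigr)=\re\bigl(v\,(z-p)^nw\bigr)$ for every $w\in L_I$. Taking for $w$ the conjugate of $(z-p)^n$ gives
\[
|v|\,|(q-p)^{*n}|\ge\sigma(q,p)^n\re v.
\]
It remains to note that $|v|=|I+J|$ and $\re v=|I+J|^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
By Lemma \ref{bounds}, the series is dominated by $\sum_n r^n|a_n|$ on $\Sigma(p,r)$, and its terms are unbounded when $\sigma(q,p)>R$. On each line $L_J$, the function $\sigma(\cdot,p)$ is given by just one of its two defining formulas, since they agree at real points. So it is continuous on $L_J$, and $\sigma$-balls are slice-open. The partial sums are polynomials $\sum_m q^mb_m$, which are holomorphic on $L_J$. By Weierstrass's theorem, so is their uniform limit on $\Sigma(p,r)\cap L_J$.
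\end{proof}

In \cite{GS} the convergence is said to be uniform on compact subsets of $\Sigma(p,R)$. Theorem \ref{convergence} gives this for sets that are compact with respect to $\sigma$. Euclidean compactness would not suffice.

\begin{example}
Let $p=i/2$ and $a_n=n$, so that $R=1$. For $n\ge3$, choose $J_n\in\s$ with $|J_n-i|=1/n$ and put $q_n=(\frac12-\frac1n)J_n$. Then $\sigma(q_n,p)=1-\frac1n$, and $K=\{p\}\cup\{q_n:n\ge3\}$ is a Euclidean compact subset of $\Sigma(p,1)$. Lemma \ref{bounds}, with $I=-i$, gives
\[
|(q_n-p)^{*n}a_n|\ge\frac12\Bigl(1-\frac1n\Bigr)^n\longrightarrow\frac1{2e}.
\]
Hence the series does not converge uniformly on $K$.
\end{example}

\end{document}
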